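\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Long induced cycles]{Every graph of girth five and minimum degree $d$ has an induced cycle of length $\Omega(d\ln d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel conjectured that triangle-free graphs of chromatic number $\chi$ have induced cycles of length $\Omega(\chi\ln\chi)$. They proved this for regular graphs of girth $5$ and for graphs of girth $21$. We prove it for all graphs of girth at least $5$. More generally, if a graph has minimum degree $d$ and any two vertices are joined by at most $s\leq d^{1/(200k)}$ paths of length at most $k$, then it has an induced cycle of length $\Omega_k(s^{-1}d^{k-1}\ln d)$. This order of magnitude is best possible for every $k\geq 2$ once $s\geq\ln d$.
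\end{abstract}

\maketitle

\section{Introduction}
Our starting point is a conjecture of Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel~\cite{ACC}.

\begin{conjecture}\label{conj}
There is $c>0$ such that every triangle-free graph of sufficiently large chromatic number $\chi$ has an induced cycle of length at least $c\chi\ln\chi$.
\end{conjecture}

In~\cite{ACC} the conjecture is confirmed for regular graphs of girth at least $5$, and without regularity for girth at least $21$. That paper also gives two bounds for graphs of minimum degree $d$. A $K_{2,s}$-free graph has an induced cycle of length at least $2+\lceil\frac{d-1}{s-1}\rceil$, and a graph of girth at least $16j+5$ has one of length at least $3+d(d-1)^j$. More is known under expansion assumptions. Gir\~ao and Hurley~\cite{GH} find large induced trees when small sets span very few edges. Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM} find induced cycles of length $\Omega(n\ln(d/\lambda)/d)$ in $(n,d,\lambda)$-graphs with $\lambda/d$ small.

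We improve both minimum degree bounds of~\cite{ACC} and settle Conjecture~\ref{conj} for girth $5$. Apart from the minimum degree, we assume only the following local condition.

\begin{definition}
A graph is \emph{$(k,s)$-sparse} if any two distinct vertices are joined by at most $s$ paths of length at most $k$.
\end{definition}

Thus the $(k,1)$-sparse graphs are those of girth at least $2k+1$, and every $K_{2,s}$-free graph is $(2,s)$-sparse. Our main result reads as follows.

\begin{theorem}\label{thm:main}
For every $k\geq2$ there is $c_k>0$ such that the following holds for all sufficiently large $d$ and all positive integers $s\leq d^{1/(200k)}$. Every $(k,s)$-sparse graph of minimum degree at least $d$ has an induced cycle of length at least
$$c_k\,\frac{d^{k-1}\ln d}{s}.$$
\end{theorem}

For graphs of girth $g$ this raises the exponent of $d$ from about $g/16$ to about $g/2$. For instance, girth $21$ now gives $d^9\ln d$ in place of $d^2$. When $k=2$ we can also treat large $s$.

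\begin{theorem}\label{thm:K2s}
There is $c>0$ such that for all integers $d\geq s\geq2$, every $K_{2,s}$-free graph of minimum degree at least $d$ has an induced cycle of length at least $c\,\frac{d}{s}\ln\frac{d}{s}$.
\end{theorem}

Random graphs provide matching upper bounds.

\begin{theorem}\label{thm:sharp}
For every $k\geq 2$ there is $C_k$ such that the following holds for all sufficiently large $d$. Let $\ln d\leq s\leq\sqrt d$, or let $k=2$ and $\ln d\leq s\leq d$. Then there is a $(k,s-1)$-sparse graph of minimum degree at least $d$ with no induced cycle longer than $C_ks^{-1}d^{k-1}\ln d$.
\end{theorem}

So Theorem~\ref{thm:main} has the right order of magnitude whenever $s\geq\ln d$. The same is true of Theorem~\ref{thm:K2s} for $\ln d\leq s\leq d^{1-\varepsilon}$ with $\varepsilon>0$ fixed.

\begin{remark}
A graph of chromatic number $\chi$ has an induced subgraph of minimum degree at least $\chi-1$. Hence, for each fixed $s$, Theorem~\ref{thm:K2s} gives the conclusion of Conjecture~\ref{conj} for all $K_{2,s}$-free graphs, with or without triangles. This includes all graphs of girth at least $5$. We do not prove the conjecture for arbitrary triangle-free graphs. The range $s<\ln d$ is discussed in Section~\ref{sec:remarks}.
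\end{remark}

\section{Preliminaries}
All graphs are finite and simple. We write $N(v)$ and $N[v]=N(v)\cup\{v\}$ for the open and closed neighbourhoods of $v$, and put $N[X]=\bigcup_{v\in X}N[v]$. The \emph{codegree} of two distinct vertices is the number of their common neighbours. A path is often identified with its vertex set. If $p$ is a probability distribution on vertices, then $p(X)=\sum_{v\in X}p(v)$.

Our main tool is Freedman's inequality~\cite{Fr}, in the following form. It is obtained by applying that inequality to $V_t-\EE[V_t\mid\cF_{t-1}]$, whose conditional variance is at most $B\,\EE[V_t\mid\cF_{t-1}]$.

\begin{theorem}\label{thm:Freedman}
Let $V_1,\ldots,V_m$ be random variables with values in $[0,B]$, adapted to a filtration $\cF_0\subseteq\cdots\subseteq\cF_m$. If $\sum_t\EE[V_t\mid\cF_{t-1}]\leq S$ always holds, then for every $\lambda>0$
$$\PP\Big[\max_{t\leq m}\Big|\sum_{j\leq t}\big(V_j-\EE[V_j\mid\cF_{j-1}]\big)\Big|\geq\lambda\Big]\leq2\exp\Big(-\frac{\lambda^2}{2B(S+\lambda)}\Big).$$
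\end{theorem}

In Section~\ref{sec:other} we use the standard Chernoff bounds. In particular, $\mathrm{Bi}(m,1/2)$ deviates from its mean by at least $\lambda$ in a given direction with probability at most $e^{-2\lambda^2/m}$. We also use the Local Lemma (see~\cite{AS} for both).

\begin{theorem}\label{thm:LLL}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $m$ of the others. If $ep(m+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Proof Idea}
Let $L$ be the required length. It is enough to find an infinite walk in which any $L+1$ consecutive vertices form an induced path. In a finite graph such a walk must come back to itself, and its quickest return closes a long induced cycle. We obtain the walk as follows.
\begin{itemize}
\item Lemma~\ref{lemma:degree} reduces the problem to graphs whose maximum degree is polynomial in $d$.
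\item We extend an induced path by $L$ random steps (Lemma~\ref{lemma:extension}). Its neighbours become unavailable, and they may make up all but a polynomially small fraction of a neighbourhood. To compensate, we divide the weight of each surviving vertex by its probability of survival. Weighted degrees and weighted counts of short paths then barely change (Claim~\ref{claim:sums}), which in turn keeps the weights small (Claim~\ref{claim:weights}).
\item Each block of $L$ steps produces its own weight function, and the next block uses only the latest one. Thus errors do not accumulate and the extension can be repeated forever.
\end{itemize}

Self-avoiding random embeddings in graphs of large girth were analysed, in the non-induced setting, by Sudakov and Vondr\'ak~\cite{SV}. We borrow their way of taking a union bound only over the events that the walk comes near. The reweighting goes back to Johansson's version of the nibble~\cite{Jo}, and a step-by-step martingale form of it appears in~\cite{BSVW}. Lemma~\ref{lemma:degree} follows an idea of K\"uhn and Osthus~\cite{KO}.

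\subsection{Auxiliary Lemmas}
The first lemma says that very unbalanced degrees already force a long induced cycle.

\begin{lemma}\label{lemma:degree}
Let $\ell\geq2$ and $d\geq4(s+1)$ be integers, and let $G$ have minimum degree at least $d$ and all codegrees at most $s$. Then $G$ has an induced cycle of length at least $\ell$, or an induced subgraph with minimum degree at least $d/8$ and maximum degree at most $10^7\ell d$.
\end{lemma}
\begin{proof}
We may assume that no proper induced subgraph of $G$ has minimum degree at least $d$. Then $G-v$ is $(d-1)$-degenerate for any vertex $v$. So we can order $V(G)$ in such a way that every vertex has at most $d$ earlier neighbours. In particular $e(G)\leq dn$, where $n=|V(G)|$.

Let $H$ be the set of vertices of degree greater than $10^7\ell d$, so that $|H|\leq2n/(10^7\ell)$. Let $A$ be the set of vertices of degree at most $8d$ with at least $d/2$ neighbours in $H$. At most $n/4$ vertices have degree greater than $8d$. Hence, if $|A|\leq n/4$, then at least $n/2$ vertices of $G-H$ have degree at least $d/2$ in $G-H$. In this case $e(G-H)\geq dn/8$, and $G-H$ contains the required induced subgraph.

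Assume now that $|A|>n/4$. A \emph{cherry} consists of a vertex $a\in A$ and two non-adjacent vertices $b,b'\in N(a)\cap H$. Every vertex of $N(a)$ has at most $s$ neighbours in $N(a)$, so each $a\in A$ is in at least $\frac12\cdot\frac d2(\frac d2-1-s)\geq d^2/16$ cherries.

Put each vertex into a set $X$ independently with probability $\theta=1/(100d)$. Call a cherry \emph{clean} if $a,b,b'\in X$ and no other vertex of $X$ is a neighbour of $a$, an earlier neighbour of $b$ or $b'$, or a common neighbour of $b$ and $b'$. This excludes at most $11d$ vertices, so a cherry is clean with probability at least $\theta^3/2$. The expected number of clean cherries is therefore at least
$$\frac n4\cdot\frac{d^2}{16}\cdot\frac{\theta^3}{2}=\frac{\theta n}{128\cdot10^4}>\ell\,\EE|X\cap H|.$$
Fix $X$ with more than $\ell|X\cap H|$ clean cherries.

Distinct clean cherries have distinct centres $a$ and distinct pairs $bb'$. These pairs form a simple graph on $X\cap H$ with more than $\ell|X\cap H|$ edges. It has a subgraph of minimum degree at least $\ell$, and hence a cycle $b_1\ldots b_m$ with $m>\ell$. Inserting the centres gives a cycle of length $2m$ in $G$. Each centre has only two neighbours in $X$, and no $b_i$ has an earlier neighbour in $X\cap H$. So this cycle is induced.
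\end{proof}

Next we describe the quantities to be tracked. Let $G$ be $(k,s)$-sparse with minimum degree at least $d$. For every vertex $v$ fix a set $N^+(v)\subseteq N(v)$ of size $d$. We consider two kinds of \emph{lists} of vertex sets.
\begin{itemize}
\item The list $\cE(v)$ consists of the sets $\{y\}$ with $y\in N^+(v)$. Its \emph{root} is $v$.
\item For $v\neq z$, the list $\cE(v,z)$ has one member $\{y_1,\ldots,y_k\}$ for each path $vy_1\ldots y_kz$ in $G$ with $y_1\in N^+(v)$. Its \emph{roots} are $v$ and $z$.
\end{itemize}

\begin{lemma}\label{lemma:count}
We have $|N^+(v)\cap N[x]|\leq s$ whenever $x\neq v$. Moreover, every list $\cE$ has the following properties.
\begin{itemize}
\item[(i)] It has at most $sd$ members.
\item[(ii)] If $x$ is not a root, then at most $3s^2$ members meet $N[x]$.
\item[(iii)] If $x$ is a root, then every member meets $N[x]$.
\item[(iv)] For $e\in\cE$, the set $W(e)=\{x:|N[x]\cap e|\geq2\}$ has size at most $k^2s$.
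\end{itemize}
\end{lemma}
\begin{proof}
Distinct vertices of $N^+(v)\cap N[x]$ give distinct paths of length at most $2$ from $v$ to $x$. This proves the first statement, and with it (ii) for $\cE(v)$. Part (iii) is clear. Part (iv) follows from $|N[y]\cap N[y']|\leq s+1$ for $y\neq y'$. For (i), note that in $\cE(v,z)$ each $y_1$ is continued to $z$ in at most $s$ ways.

It remains to prove (ii) for $\cE(v,z)$. A path through $x$ is cut by $x$ into two paths of length at most $k$, so there are at most $s^2$ such paths. Now consider a path that avoids $x$ and has $y_i\in N(x)$. If $i<k$, then it is determined by the paths $vy_1\ldots y_ix$ and $y_i\ldots y_kz$. If $i=k$, then it is determined by the paths $xy_kz$ and $vy_1\ldots y_k$. All four have length at most $k$, so each case contributes at most $s^2$.
\end{proof}

For a function $w\colon V(G)\to[0,\infty)$ we write
$$Z_\cE(w)=\sum_{e\in\cE}\prod_{y\in e}w(y),$$
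and abbreviate this to $Z_v(w)$ and $Z_{v,z}(w)$ for the two kinds of lists.

\subsection{Formal Proof}
Fix $k\geq 2$ and set $\gamma=1/(100k)$. Throughout, $d$ is sufficiently large in terms of $k$. Apply Lemma~\ref{lemma:degree} with $\ell=d^k$. If it gives a cycle, we are done. Otherwise we pass to the induced subgraph and rename $\lceil d/8\rceil$ as $d$, which affects only the constant $c_k$. So we may assume that $G$ is $(k,s)$-sparse and
\begin{equation}\label{eq:setting}
\delta(G)\geq d,\qquad\Delta(G)\leq d^{k+2},\qquad s\leq d^{\gamma}.
\end{equation}

{\bf Constants.} We set
\begin{equation}\label{eq:constants}
Q=d^\gamma,\quad\rho=\frac{2Q^2}{d},\quad h=s\rho,\quad\mu=\frac{3\cdot2^{k+1}s}{d^{k-1}},\quad L=\Big\lfloor\frac{\ln Q}{4\mu}\Big\rfloor.
\end{equation}
Then $h\leq d^{-0.9}$ and $3\leq L\leq d^k$. Also $L=\Omega_k(s^{-1}d^{k-1}\ln d)$, so it suffices to find an induced cycle longer than $L$.

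\medskip
{\bf Extension Lemma.} Let $P$ be an induced path with last vertex $x$, let $u\colon V(G)\to[0,Q]$, and let $p$ be a probability distribution on $N^+(x)$. We call the triple $(P,u,p)$ \emph{good} if
\begin{itemize}
\item[(a)] $u$ vanishes on $N[P]$;
\item[(b)] $Z_v(u)\geq3d/4$ for all $v\notin P$;
\item[(c)] $Z_{v,z}(u)\leq2sd$ for all $v\neq z$;
\item[(d)] $p$ vanishes on $N[P\setminus\{x\}]$, and $p(y)\leq\rho$ for all $y$.
\end{itemize}

\begin{lemma}\label{lemma:extension}
For every good triple $(P,u,p)$ there is a good triple $(P',u',p')$ such that $P'$ has $L$ edges, starts at the last vertex of $P$, and forms an induced path together with $P$.
\end{lemma}
\begin{proof}
We construct random vertices $x_0,x_1,\ldots$ and weight functions $w_0,w_1,\ldots$, and write $q_t(z)=u(z)w_t(z)$. A vertex is \emph{free at time $t$} if it lies outside $N[\{x_0,\ldots,x_t\}]$. Let $x_0$ be the last vertex of $P$, and let $w_0$ be the indicator function of $V(G)\setminus N[x_0]$. By (a) we have $q_0=u$.

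We call time $t$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] $w_t(z)\leq Q$ for every vertex $z$.
\item[(R2)] For every list $\cE$ with no root in $\{x_0,\ldots,x_t\}$,
$$|Z_\cE(w_t)-Z_\cE(w_0)|\leq d^{0.9}\quad\text{and}\quad|Z_\cE(q_t)-Z_\cE(q_0)|\leq d^{0.9}.$$
\end{itemize}
Time $0$ is regular. For $1\leq t\leq L$, step $t$ is performed if all the times $0,\ldots,t-1$ were regular. Let $p_1=p$, and for $t\geq2$ let
\begin{equation}\label{eq:pt}
p_t(y)=\frac{q_{t-2}(y)}{Z_{x_{t-1}}(q_{t-2})}\qquad\text{for }y\in N^+(x_{t-1}).
\end{equation}
In step $t$ we choose $x_t$ according to $p_t$ and put
\begin{equation}\label{eq:wt}
w_t(z)=\begin{cases}\dfrac{w_{t-1}(z)}{1-p_t(N[z])}&\text{if $z$ is free at time $t$,}\\[2mm]0&\text{otherwise.}\end{cases}
\end{equation}
Let $\cF_t$ denote the history up to time $t$.

\medskip
{\bf Basic properties.} We check by induction that each performed step is well defined, that $p_t(y)\leq\rho$ for all $y$, and that $Px_1\ldots x_t$ is an induced path. For $t=1$ the last two statements follow from (d). Let $t\geq2$. Then $x_{t-1}\notin P\cup\{x_0,\ldots,x_{t-2}\}$, so by (b) and (R2) the denominator in \eqref{eq:pt} is at least $d/2$. Hence
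\begin{equation}\label{eq:pbound}
p_t(y)\leq\frac{2q_{t-2}(y)}{d}\leq\rho.
\end{equation}
As $q_{t-2}$ vanishes on $N[P\cup\{x_0,\ldots,x_{t-2}\}]$, the path stays induced. Finally, for every $t\geq1$, Lemma~\ref{lemma:count} gives $p_t(N[z])\leq h$ whenever $z\neq x_{t-1}$. So \eqref{eq:wt} makes sense, and
\begin{equation}\label{eq:growth}
q_t(z)\leq q_{t-1}(z)/(1-h)\qquad\text{for all }z.
\end{equation}

The distribution $p_t$ is supported on $N(x_{t-1})$, and all later distributions vanish there. Thus every vertex has positive probability in at most one step, and
\begin{equation}\label{eq:once}
\sum_tp_t(X)\leq\rho|X|\qquad\text{for all }X\subseteq V(G).
\end{equation}
At every regular time $t$ we also have
\begin{equation}\label{eq:paths}
Z_{v,z}(q_t)\leq3sd\qquad\text{for all }v\neq z.
\end{equation}
Indeed, if $v$ or $z$ is among $x_0,\ldots,x_t$, then the sum is zero by Lemma~\ref{lemma:count}(iii). Otherwise we use (c) and (R2).

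Let $g_t(z)=p_t(N[z])$ if step $t$ is performed and $z$ is free at time $t-1$, and let $g_t(z)=0$ otherwise. Then $0\leq g_t(z)\leq h$, and by \eqref{eq:wt}
\begin{equation}\label{eq:logw}
\sum_{j\leq t}g_j(z)\leq\ln w_t(z)\leq2\sum_{j\leq t}g_j(z)\qquad\text{if $z$ is free at time $t$.}
\end{equation}
Applying this and (R1) just before the last step with $g_t(z)>0$, we see that always
\begin{equation}\label{eq:total}
\sum_tg_t(z)\leq\ln Q+h\leq\ln d.
\end{equation}

\medskip
{\bf Watching the conditions.} We regard (R1) as one condition for each vertex $z$, which we call its root. We regard (R2) as two conditions for each list, with the roots of that list. For a fixed condition, let $\sigma$ be the first time at which all its roots are within distance $k+2$ of $x_\sigma$. If there is such a time, we say that the condition is \emph{watched}.

Every vertex whose weight enters the condition is within distance $k$ of each root. Step $t$ changes only weights within distance $2$ of $x_{t-1}$. So the relevant weights are unchanged up to and including time $\sigma$, and only a watched condition can be violated. In the next two claims we fix a condition and a history $\cF_\sigma$, and all probabilities are conditional on this history.

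\begin{claim}\label{claim:sums}
A watched condition from {\rm(R2)} is violated with probability at most $e^{-\sqrt d}$.
\end{claim}
\begin{proof}
Let $\cE$ be the list and $R$ its set of roots. The quantity in question is $Z_t=\sum_{e\in\cE}a(e)\prod_{y\in e}w_t(y)$, where either $a(e)=1$ or $a(e)=\prod_{y\in e}u(y)$. If step $t$ is performed, put
$$b_t(e)=a(e)\prod_{y\in e}\frac{w_{t-1}(y)}{1-g_t(y)}\leq2Q^{2k},$$
and define
\begin{align*}
U_t&=\sum_{e\in\cE}b_t(e)\Big(1-\prod_{y\in e}(1-g_t(y))\Big),\\
V_t&=\sum_{e\in\cE}b_t(e)\,\one\big[x_t\in N[e]\setminus R\big].
\end{align*}
Otherwise put $U_t=V_t=0$. By \eqref{eq:wt} we have $Z_t-Z_{t-1}=U_t-V_t$ unless $x_t\in R$, and once a root has been chosen the condition is void. By Lemma~\ref{lemma:count}(ii),
$$0\leq V_t\leq B:=6s^2Q^{2k}.$$

Both $b_t(e)$ and $U_t$ are determined by $\cF_{t-1}$. Write $g_t(e)=\sum_{y\in e}g_t(y)\leq kh$. If $b_t(e)>0$, then all vertices of $e$ are free at time $t-1$, so $g_t(e)=\sum_xp_t(x)|N[x]\cap e|$. Hence
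$$g_t(e)-k\,p_t(W(e)\cup R)\leq p_t(N[e]\setminus R)\leq g_t(e).$$
By the Bonferroni inequalities,
$$g_t(e)-kh\,g_t(e)\leq1-\prod_{y\in e}(1-g_t(y))\leq g_t(e).$$
We sum over $t$ and $e$, using \eqref{eq:once}, \eqref{eq:total} and Lemma~\ref{lemma:count}(i),(iv). This gives
\begin{align*}
\sum_t\big|U_t-\EE[V_t\mid\cF_{t-1}]\big|&\leq2Q^{2k}sd\big(k^2h\ln d+k(k^2s+2)\rho\big)\\
&=O_k(Q^{2k+4}\ln d)\leq\sqrt d,
\end{align*}
and also
$$\sum_t\EE[V_t\mid\cF_{t-1}]\leq S:=2kQ^{2k}sd\ln d.$$
So the condition can be violated only if some partial sum of the terms $V_t-\EE[V_t\mid\cF_{t-1}]$ with $t>\sigma$ exceeds $\lambda=d^{0.9}/2$ in absolute value. Since $B(S+\lambda)=O_k(Q^{4k+3}d\ln d)\leq d^{1.1}$, the claim follows from Theorem~\ref{thm:Freedman}.
\end{proof}

\begin{claim}\label{claim:weights}
A watched condition from {\rm(R1)} is violated with probability at most $e^{-\sqrt d}$.
\end{claim}
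\begin{proof}
Let $z$ be the root. We first show that
\begin{equation}\label{eq:mean}
\EE[g_t(z)\mid\cF_{t-k}]\leq\mu\qquad\text{for all }t>\sigma+k.
\end{equation}
The left side equals $\PP[A\mid\cF_{t-k}]$, where $A$ is the event that step $t$ is performed, $z$ is free at time $t-1$, and $x_t\in N[z]$. We may assume that all times up to $t-k$ are regular and that $v=x_{t-k}$ differs from $z$, since otherwise this probability is zero.

If $A$ occurs, then $vx_{t-k+1}\ldots x_tz$ is one of the paths defining $\cE(v,z)$. Fix such a path $vy_1\ldots y_kz$. By \eqref{eq:pbound} and \eqref{eq:growth}, whenever step $t-k+i$ is performed, it chooses $y_i$ with probability at most $2(1-h)^{-k}q_{t-k-1}(y_i)/d$. As $(1-h)^{-k^2}\leq2$, we obtain from \eqref{eq:paths} that
$$\PP[A\mid\cF_{t-k}]\leq\frac{2^{k+1}}{d^k}\,Z_{v,z}(q_{t-k-1})\leq\mu.$$
This proves \eqref{eq:mean}.

We have $g_t(z)=0$ for $t\leq\sigma$, and the next $k$ steps contribute at most $kh$ to $\sum_t g_t(z)$. Split the remaining steps into $k$ classes according to their residues modulo $k$. To each class apply Theorem~\ref{thm:Freedman}, with the filtration sampled every $k$ steps and with $B=h$, $S=\ln d\geq L\mu$ and $\lambda=1$. It follows that, except with probability at most
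$$2k\exp\Big(-\frac{1}{2h(\ln d+1)}\Big)\leq e^{-\sqrt d},$$
we have
$$\sum_tg_t(z)\leq kh+L\mu+k\leq\tfrac12\ln Q.$$
In that case \eqref{eq:logw} gives $w_t(z)\leq Q$ at all times.
\end{proof}

{\bf The new triple.} By \eqref{eq:setting}, a ball of radius $k+2$ has $d^{O_k(1)}$ vertices. So in every run of the process at most $d^{O_k(1)}$ conditions are watched. By the two claims, the probability that some condition is violated is at most
$$e^{-\sqrt d}\cdot\EE[\text{number of watched conditions}]<1.$$
Fix a run in which all the times $0,\ldots,L$ are regular. Let $P'=x_0\ldots x_L$ and $u'=w_L$, and let $p'=p_{L+1}$ be given by \eqref{eq:pt}.

We have seen that $P$ and $P'$ form an induced path, and the argument for \eqref{eq:pbound} gives (d). The function $u'$ is bounded by $Q$ and satisfies (a). For $v\notin P'$, Lemma~\ref{lemma:count} and (R2) give $Z_v(u')\geq d-s-d^{0.9}\geq3d/4$, which is (b). Finally, $Z_{v,z}(u')$ is zero if $v$ or $z$ lies on $P'$, and is at most $sd+d^{0.9}\leq2sd$ otherwise. This is (c).
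\end{proof}

{\bf Closing the cycle.} Take any vertex $x$. Let $P$ consist of $x$ alone, let $u$ be the indicator function of $V(G)\setminus N[x]$, and let $p$ be uniform on $N^+(x)$. By Lemma~\ref{lemma:count} this triple is good. Applying Lemma~\ref{lemma:extension} repeatedly, we obtain an infinite walk $v_0v_1v_2\ldots$ made of blocks of $L$ edges, any two consecutive blocks forming an induced path.

Since $G$ is finite, there are indices $i,j$ with $j-i\geq2$ and $v_j\in N[v_i]$. Choose them with $j-i$ minimal. Any $L+1$ consecutive vertices of the walk lie within two consecutive blocks, so $j-i>L$. We have $v_j\neq v_i$, since otherwise the pair $i,j-1$ would contradict minimality. Again by minimality, $v_iv_{i+1}\ldots v_j$ is an induced cycle. Its length is greater than $L$, which proves Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems~\ref{thm:K2s} and~\ref{thm:sharp}}\label{sec:other}
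We reduce Theorem~\ref{thm:K2s} to Theorem~\ref{thm:main} by repeated random halving, a device of Alon~\cite{Al}.

\begin{proof}[Proof of Theorem~\ref{thm:K2s}]
Put $r=d/s$. The graph has some induced cycle, so by taking $c$ small we may assume that $r$ is large. By Lemma~\ref{lemma:degree} with $\ell=\lceil r^2\rceil$, we may pass to an induced subgraph $G_0$ with all degrees in $[d_0,D_0]$ and all codegrees at most $s_0$, where $d_0=d/8$, $D_0=10^7\ell d$ and $s_0=s$.

Suppose that we have an induced subgraph $G_i$ with corresponding real parameters $d_i,D_i,s_i$ such that
\begin{equation}\label{eq:halving}
s_i\geq1,\qquad d_i/s_i\geq r/16,\qquad D_i/d_i\leq10^9r^2.
\end{equation}
Then $d_i\geq r/16$ is large and $D_i\leq d_i^4$. If $2s_i\leq d_i^{1/400}$, we stop. Otherwise put $\varepsilon_i=s_i^{-1/3}$ and
$$d_{i+1}=\tfrac12(1-\varepsilon_i)d_i,\quad D_{i+1}=\tfrac12(1+\varepsilon_i)D_i,\quad s_{i+1}=\tfrac12(1+\varepsilon_i)s_i.$$

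Keep each vertex of $G_i$ independently with probability $1/2$. For each vertex, consider the event that its number of kept neighbours lies outside $[d_{i+1},D_{i+1}]$. For each pair of vertices with a common neighbour, consider the event that more than $s_{i+1}$ of their common neighbours are kept. Each of these events has probability at most $2\exp(-s_i^{1/3}/2)$ and is mutually independent of all but at most $2D_i^3$ others. Since $s_i>d_i^{1/400}/2$, Theorem~\ref{thm:LLL} gives a non-empty induced subgraph $G_{i+1}$ with parameters $d_{i+1},D_{i+1},s_{i+1}$.

For all $j\leq i$ the number $s_j$ is large and $s_j/2\leq s_{j+1}\leq3s_j/4$. Hence $\sum_{j\leq i}\varepsilon_j\leq11\varepsilon_i\leq1/10$. So the two ratios in \eqref{eq:halving} have changed by a factor of at most $2$ since the start, and \eqref{eq:halving} holds for $i+1$.

As $s_i$ decreases geometrically, the procedure stops at some $G_i$. This graph is $(2,\lfloor s_i\rfloor+1)$-sparse, and $\lfloor s_i\rfloor+1\leq2s_i\leq d_i^{1/400}$. By Theorem~\ref{thm:main} it has an induced cycle of length at least
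\[
c_2\,\frac{d_i\ln d_i}{2s_i}\geq\frac{c_2}{32}\,r\ln\frac r{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $K=K(k)$ be a large constant, and consider $G(n,p)$ with
$$p=\frac{s}{K(5d)^{k-1}},\qquad n=\lceil4d/p\rceil\leq d^{k+1}.$$
With probability $1-o(1)$ as $d\to\infty$, its minimum degree is at least $d$ and it has no independent set of size $\lceil3p^{-1}\ln n\rceil+1$. Then all its induced cycles have length $O_k(s^{-1}d^{k-1}\ln d)$. It remains to count short paths.

Let $M_j$ be the largest number of paths of length $j$ joining two vertices. Let $\nu_j$ be the largest number of such paths that are internally disjoint. We have $M_1\leq1$. For $j\geq2$, every path of length $j$ meets the interior of a maximal disjoint family with the same ends, so
\begin{equation}\label{eq:Mj}
M_j\leq(j-1)\,\nu_j\sum_{i=1}^{j-1}M_iM_{j-i}.
\end{equation}
The expected number of paths of length $j$ between two given vertices is at most $\mu_j=(5d)^{j-1}p$. Therefore $\PP[\nu_j\geq m]\leq n^2\mu_j^m/m!$.

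If $2\leq j<k$, then $\mu_j\leq d^{-1/2}$, and so $\nu_j<4k+5$ with probability $1-o(1)$. In that case \eqref{eq:Mj} gives $M_1+\cdots+M_k\leq M(1+\nu_k)$, where $M$ depends only on $k$ and not on $K$. Finally, $\mu_k=s/K$ and $s\geq\ln d$, so for large $K$
$$\PP\Big[\nu_k\geq\frac{s}{2M}\Big]\leq d^{2k+2}\Big(\frac{2eM}{K}\Big)^{s/(2M)}=o(1).$$
Thus, with probability $1-o(1)$, any two vertices are joined by at most $M+s/2\leq s-1$ paths of length at most $k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem~\ref{thm:sharp} does not cover $s=1$, and we do not know whether $d^{k-1}\ln d$ is the right order for graphs of girth at least $2k+1$. For $k\in\{2,3,5\}$ the exponent is within $1/2$ of the truth. When $d-1$ is a prime power, generalized polygons give $d$-regular bipartite graphs of girth $2k+2$ with $O(d^k)$ vertices and all non-trivial eigenvalues $O(\sqrt d)$. By the expander mixing lemma, their induced cycles have length $O(d^{k-1/2})$.

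An improvement for $s=1$ would also have consequences in Ramsey theory. An $n$-vertex graph of girth at least $2k+1$ either has a subgraph of minimum degree at least $d$, or has average degree less than $2d$. In the first case Theorem~\ref{thm:main} gives an independent set of size $\Omega_k(d^{k-1}\ln d)$. In the second case the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} gives one of size $\Omega(n\ln d/d)$. Taking $d=\lceil n^{1/k}\rceil$, we recover the classical bound $\Omega_k(n^{1-1/k}\ln n)$ on the independence number (see~\cite{CLRZ}). Improving Theorem~\ref{thm:main} for $s=1$ by a factor tending to infinity would improve the order of that bound.

\end{document}
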